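# On sequenceability of groups of 2-rank one

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gordon proved in 1961 that a non-trivial finite abelian group is sequenceable exactly when it has a single involution. We settle the corresponding problem for arbitrary finite groups: a group of even order with no subgroup $\mathbb Z_2\times\mathbb Z_2$ is sequenceable unless it is $S_3$ or $Q_8$. Consequently every finite group other than $S_3$ is sequenceable or has an orthomorphism. We also prove Anderson's conjecture that every finite group with a single involution, other than $Q_8$, has a symmetric sequencing. The proofs rest on two constructions. The first lifts a sequencing through a normal subgroup of odd order. The second lifts a terrace through a subgroup that need not be normal, and gives terraces for $A_7$, $\mathrm{PSL}(2,q)$ and $\mathrm{PGL}(2,q)$ for all odd $q\ge5$.

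*Keywords:* sequenceable groups, symmetric sequencings, terraces, orthomorphisms, binary groups.

*MSC 2020:* 20D60, 05B15, 05C25.

## 1. Introduction

All groups in this article are finite. A group $G$ of order $n$ is *sequenceable* if its elements can be listed as $x_1,\dots,x_n$ in such a way that no two of the quotients
$$c_1=x_1^{-1}x_2,\qquad c_2=x_2^{-1}x_3,\qquad\dots,\qquad c_{n-1}=x_{n-1}^{-1}x_n$$
coincide. The list $x_1,\dots,x_n$ is then a *directed terrace*, and $c_1,\dots,c_{n-1}$ is a *sequencing*. For instance, the group $\langle a,g\mid a^5=g^4=e,\ gag^{-1}=a^2\rangle$ has the directed terrace
$$\begin{gathered}a^2,\ ag,\ a^4g^3,\ a^2g^2,\quad a^4g^2,\ a^2g^3,\ a^3g,\ a^4,\quad e,\ g,\ g^3,\ g^2,\\ ag^2,\ a^3g^3,\ a^2g,\ a,\quad a^3,\ a^4g,\ ag^3,\ a^3g^2,\end{gathered}$$
which comes from the construction in Section 3.

Gordon [12] introduced sequencings in order to build complete Latin squares, and he solved the abelian case. Call a group *binary* if it has exactly one involution.

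**Theorem 1.1** ([12]). *A non-trivial abelian group is sequenceable if and only if it is binary. The non-abelian groups of orders $6$ and $8$ are not sequenceable.*

Keedwell conjectured that all other non-abelian groups are sequenceable; see the survey [19]. For binary groups more is expected. A sequencing is *symmetric* if $c_{n-i}=c_i^{-1}$ for all $i$, and *Anderson's conjecture* states that every binary group except $Q_8$ has a symmetric sequencing.

Anderson's conjecture is tied to an undirected notion due to Bailey [5]. A listing $x_1,\dots,x_n$ of $G$ is a *terrace* if, for each $c\neq e$, exactly $|\{c,c^{-1}\}|$ of the quotients $c_i$ lie in $\{c,c^{-1}\}$. The next theorem collects the earlier results on non-abelian groups that we use.

**Theorem 1.2.**

1. *Dihedral groups of order at least $10$ are sequenceable* ([15, 17]).
2. *Non-abelian groups of order $n$ with $10\le n\le255$ are sequenceable* ([20], by computer search).
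3. *Solvable binary groups other than $Q_8$ have symmetric sequencings* ([3]).
4. *Let $G$ be a non-solvable binary group with involution $z$. There are subgroups $G_2\trianglelefteq G_1\trianglelefteq G/\langle z\rangle$, with $G_2$ of odd order and $G_1$ of odd index, such that $G_1/G_2$ is $A_7$, $\mathrm{PSL}(2,q)$ or $\mathrm{PGL}(2,q)$ with $q\ge5$ odd. If $G_1/G_2$ has a terrace, then $G$ has a symmetric sequencing* ([4]; see also [20, Section 3]).

We need item 2 only for $n=18$ and $n=54$. Terraces for a few of the groups in item 4 were found by computer [20]. The non-solvable case of Anderson's conjecture is still listed as open in the November 2026 version of [16].

Müyesser and Pokrovskiy [18] proved by probabilistic methods that all sufficiently large non-abelian groups are sequenceable. This gives both conjectures above some very large order, and leaves the list of exceptions undetermined. Our results hold at every order, and the constructions are explicit.

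**Theorem 1.3.** *Every binary group other than $Q_8$ has a symmetric sequencing.*

A group has *2-rank one* if it has even order and no subgroup $\mathbb Z_2\times\mathbb Z_2$. Equivalently, its Sylow 2-subgroups are non-trivial and are cyclic or generalized quaternion. The abelian groups of 2-rank one are precisely the binary ones in Gordon's theorem, but a non-abelian group of 2-rank one may have many involutions.

**Theorem 1.4.** *A group of 2-rank one is sequenceable if and only if it is not isomorphic to $S_3$ or $Q_8$.*

In particular, $S_3$ is the only group of twice odd order that is not sequenceable.

An *orthomorphism* of $G$ is a permutation $f$ for which $x\mapsto x^{-1}f(x)$ is again a permutation. By the Hall–Paige theorem [14, 23, 8, 7], the groups with no orthomorphism are those with non-trivial cyclic Sylow 2-subgroups. Theorem 1.4 covers all of them.

**Corollary 1.5.** *Every group other than $S_3$ is sequenceable or has an orthomorphism.*

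Our starting point is the work of Pastine and Soldera Ruiz [22] on $R$-sequences, the cyclic counterpart of directed terraces. Following [10, 1], they lift an $R$-sequence from $G/N$ to a group $G$ of odd order by means of orthomorphisms of $N$ whose product is a full cycle. They suggest treating groups of even order by combining a sequence for the even part with such orthomorphisms for the odd part. Groups with non-trivial cyclic Sylow 2-subgroups have no $R$-sequence, and we carry out that plan with directed terraces instead. The other close precedent is the theorem of Anderson and Ihrig [2, 3] that undirected terraces lift through normal subgroups of odd order.

Section 2 states our three ingredients and the result that they yield. Section 3 contains the lifting construction. In Section 4 we treat the quotients $S_3$ and $Q_8$ by splicing directed cycles into a path. Section 5 constructs the terraces needed for Anderson's conjecture, and Section 6 completes the induction. Section 7 describes what remains open.

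## 2. Preliminaries

We regard $G$ as the vertex set of a complete directed graph in which the arc $(x,y)$ has *color* $x^{-1}y$. A directed terrace is then a Hamiltonian path that uses each non-identity color once. Multiplying a path or a cycle on the left by a group element does not change its colors.

Our induction needs some control over the ends of the path.

**Definition 2.1.** A directed terrace $x_1,\dots,x_n$ is *involutory* if $x_1^{-1}x_n$ is an involution.

Notice that $x_1^{-1}x_n=c_1\cdots c_{n-1}$. In a symmetric sequencing of a binary group this product is conjugate to the involution $c_{n/2}$, so the corresponding directed terrace is involutory.

**Definition 2.2.** Let $N$ be a normal subgroup of odd order in $G$, and let $t\in G$ be an involution. We call $N$ *tame for $t$* if it has a $t$-invariant subnormal series with elementary abelian factors in which $t$ centralizes every factor of order $3$.

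The first ingredient is the lifting construction.

**Theorem 2.3** (Involution gadget). *Let $N$ be a normal subgroup of $G$ of odd order and of index at least $4$, and suppose that $N$ is tame for the involution $t$. If $G/N$ has a directed terrace that starts at $N$ and ends at $Nt$, then $G$ has an involutory directed terrace.*

The second ingredient replaces it when the quotient is $S_3$ or $Q_8$, where there is no directed terrace to lift.

**Theorem 2.4.** *Let $G=V\rtimes K$, where $V$ is elementary abelian of odd order. Assume that $K\cong S_3$ and $|V|\ge5$, or that $K\cong Q_8$ and $|V|\ge9$. Let $t\in K$ be an involution. If $V\langle t\rangle$ has an involutory directed terrace, then so does $G$.*

The third ingredient deals with the non-solvable groups.

**Theorem 2.5.** *The group $A_7$ has a terrace, and so do $\mathrm{PSL}(2,q)$ and $\mathrm{PGL}(2,q)$ for every odd prime power $q\ge5$.*

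Theorem 1.3 follows at once from Theorem 2.5 and items 3 and 4 of Theorem 1.2. In Section 6 we combine the three ingredients to prove the following, which together with Theorem 1.1 gives Theorem 1.4.

**Theorem 2.6.** *Every group of 2-rank one other than $S_3$ and $Q_8$ has an involutory directed terrace.*

Once this is known, the side conditions in Theorem 2.3 can be removed, whatever the Sylow 2-subgroups are.

**Corollary 2.7.** *Let $N$ be a normal subgroup of odd order in $G$, where $G\not\cong S_3$. If $G/N$ has an involutory directed terrace, then so does $G$.*

*Proof.* By Theorem 2.6 we may assume that the Sylow 2-subgroups of $G$ are not cyclic. By induction on $|N|$ we may also assume that $N$ is a minimal normal subgroup. It is then elementary abelian, since groups of odd order are solvable [9].

Put $Q=G/N$. Translate the given directed terrace so that it starts at $N$. It then ends at $Nt$ for some involution $t$ of $G$, and $Nt$ is a product of all the elements of $Q$. Its image in $Q/Q'$ is the product of all elements of $Q/Q'$, raised to the power $|Q'|$. This is trivial unless $|Q'|$ is odd and $Q/Q'$ is binary, in which case the Sylow 2-subgroups would be cyclic. Hence $Nt\in Q'$.

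If $|N|=3$, then $\operatorname{Aut}(N)$ is abelian, so $t$ centralizes $N$. Thus $N$ is tame for $t$ in every case, and Theorem 2.3 applies. ∎

## 3. Proof of Theorem 2.3

We begin by putting coordinates on a group $N$ of odd order. Let
$$N=N_0\trianglerighteq N_1\trianglerighteq\dots\trianglerighteq N_r=\{e\}$$
have elementary abelian factors $V_j=N_{j-1}/N_j$, which we write additively. Choose a representative $s_j(v)\in N_{j-1}$ for each $v\in V_j$. Every element of $N$ is uniquely of the form $s_r(v_r)\cdots s_1(v_1)$. After choosing a basis of each $V_j$, we may therefore identify $N$, as a set, with
$$V_1\times\dots\times V_r=\mathbb Z_{p_1}\times\dots\times\mathbb Z_{p_k},$$
where the $p_j$ are odd primes. We refer to the $V_j$ as *blocks*. A *sign change* is a map that multiplies some of the $k$ coordinates by $-1$, and $\nu$ denotes the sign change that negates all of them.

The first lemma is the standard way of lifting orthomorphisms; see [21] and [22, Section 3].

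**Lemma 3.1.** *Suppose that $f:N\to N$ acts on each block $V_j$ by an orthomorphism of $V_j$, which may depend on $v_1,\dots,v_{j-1}$. Then $f$ is an orthomorphism of $N$.*

*Proof.* Write $x=y\,s_1(v)$ with $y\in N_1$. By induction on $r$ we have $f(x)=f_v(y)\,s_1(\bar f(v))$, where $f_v$ is an orthomorphism of $N_1$ and $\bar f$ is an orthomorphism of $V_1$. Hence $f$ is a permutation, and
$$x^{-1}f(x)=s_1(v)^{-1}\cdot y^{-1}f_v(y)\cdot s_1(\bar f(v)).$$
The class of this element modulo $N_1$ determines $v$, and the element itself then determines $y$. ∎

**Lemma 3.2.** *There are a set $B\subset N$, an element $o\in N\setminus B$ and an orthomorphism $\theta$ of $N$ such that:*

1. *every sign change maps $B$ onto $B$;*
2. *$\theta^2$ is the identity, $\theta(o)=o$, and $\theta$ interchanges $B$ and $N\setminus(B\cup\{o\})$;*
3. *the permutation $x\mapsto\theta(\nu(x))$ is a single cycle of length $|N|$.*

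*Proof.* Write $p_j=2m_j+1$, and represent the $j$th coordinate by an integer $x_j\in[-m_j,m_j]$. Set
$$o=(m_1,\dots,m_k),\qquad B=\Big\{x:\ \sum_j(m_j-x_j)\text{ is odd}\Big\}.$$
Item 1 is clear.

Let $\theta(o)=o$. For $x\ne o$, let $j$ be the first index with $x_j\neq m_j$, and put
$$\theta(x)=(m_1,\dots,m_{j-1},\,-1-x_j,\,-x_{j+1},\dots,-x_k).$$
The map $z\mapsto-1-z$ is an involution of the integer interval $[-m_j,m_j-1]$ that reverses parity. This gives item 2.

Since $-1-m_j\equiv m_j\pmod{p_j}$, the map $\theta$ acts on each coordinate by $z\mapsto-1-z$ or by $z\mapsto-z$, the choice depending only on the earlier coordinates. Both maps are orthomorphisms of $\mathbb Z_{p_j}$. Applying Lemma 3.1 first to each $V_j$ and then to $N$ shows that $\theta$ is an orthomorphism.

Finally, if $j$ is the first index with $x_j\ne-m_j$, then
$$\theta(\nu(x))=(m_1,\dots,m_{j-1},\,x_j-1,\,x_{j+1},\dots,x_k),$$
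and if there is no such index then $\theta(\nu(x))=o$. This is subtraction of $1$ modulo $|N|$ from the mixed-radix number with digits $x_j+m_j$, which proves item 3. ∎

A *sign matrix* is a diagonal matrix with diagonal entries $\pm1$.

**Lemma 3.3.** *Let $p$ be an odd prime and $d\geq1$.*

1. *For any $A,A'\in\mathrm{GL}(d,p)$ there is a sign matrix $S$ such that $A'S-A$ is invertible.*
2. *If $p^d\ne3$, there is $M\in\mathrm{GL}(d,p)$ such that $MS-I$ is invertible for every sign matrix $S$.*

*Proof.* The determinant is linear in each column. Summing over all sign matrices therefore gives
$$\sum_S\det(A'S-A)=2^d\det(-A)\neq0,$$
which proves item 1.

For item 2, take $M=2I$ when $p\ge5$. Now let $p=3$. If $MSx=x$, then $y=Sx$ and $My$ have the same support. So it is enough to find an invertible $M$ that changes the support of every non-zero vector. This property is preserved by direct sums, so we only need $d=2$ and $d=3$. Take
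$$M(y_1,y_2)=(y_1+y_2,\ y_1-y_2),\qquad M(y_1,y_2,y_3)=(y_1+y_2,\ y_3,\ y_1-y_2).$$
Both maps are invertible. Over $\mathbb Z_3$, if $y_1$ and $y_2$ are non-zero then one of $y_1\pm y_2$ vanishes. Hence the first map interchanges supports of sizes $1$ and $2$.

Suppose that the second map preserves the support of $y$. The middle coordinate shows that $y_2$ and $y_3$ are both zero or both non-zero. If both are zero, the last coordinate gives $y=0$. If both are non-zero, the first coordinate forces $y_1\neq0$. Then $y$ has full support while $My$ does not, a contradiction. ∎

The idea of the gadget is to lift the directed terrace of $G/N$ to $|N|$ disjoint paths from $N$ to $Nt$, and to multiply about half of them by $t$. The translated paths keep their colors but run from $Nt$ to $N$. All the paths can then be joined inside these two cosets.

*Proof of Theorem 2.3.* Let $Ng_1,\dots,Ng_n$ be the given directed terrace, so that $n\ge4$ is even. Left multiplication by $t$ pairs off the cosets of $N$. We may therefore choose the representatives so that
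$$g_1=e,\qquad g_n=t,\qquad tg_i=g_{i^*},$$
where $i\mapsto i^*$ is an involution of $\{1,\dots,n\}$ without fixed points.

Let $\tau(x)=txt$ for $x\in N$, and take coordinates from a series as in Definition 2.2. We can choose the representatives so that $s_j(\tau v)=\tau(s_j(v))$. Indeed, the choice is free on orbits of size two, and a coset fixed by $\tau$ has odd size and so contains a fixed element. Choose bases consisting of eigenvectors of $\tau$. Then $\tau$ is a sign change, and it is trivial on every block of order $3$. Let $B$, $o$ and $\theta$ be as in Lemma 3.2.

**Step 1: the orthomorphisms.** We define, block by block, invertible linear maps $A_1,\dots,A_n$ and sign changes $S_1,\dots,S_{n-1}$ such that
$$A_1=I,\qquad A_{i^*}=\tau A_i,\qquad A_{i+1}S_i-A_i\text{ is invertible},\qquad S_{n-1}\cdots S_1=-I.$$

On a block of order $3$, take all $A_i=I$ and all $S_i=-I$. The last condition holds because $n-1$ is odd.

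On any other block, put $A_1=I$ and $A_2=M$, with $M$ from Lemma 3.3. Choose the remaining $A_i$ in any way subject to $A_{i^*}=\tau A_i$; this is possible because $1^*=n\ne2$. Choose $S_2,\dots,S_{n-1}$ by item 1 of that lemma, and then choose $S_1$ so that the product is $-I$. The map $A_2S_1-A_1=MS_1-I$ is invertible by item 2.

Now let
$$\sigma_i=A_{i+1}S_iA_i^{-1},\qquad B_i=A_i(B).$$
Both $\sigma_i$ and $\sigma_i-I$ are invertible on every block, so $\sigma_i$ is an orthomorphism of $N$ by Lemma 3.1. Moreover,
$$\sigma_i(B_i)=B_{i+1},\qquad B_{i^*}=\tau(B_i),\qquad\sigma_{n-1}\cdots\sigma_1=\tau\nu.$$

**Step 2: the paths.** For $x\in N$, let $P_x$ be the directed path
$$x^{(1)}g_1,\ x^{(2)}g_2,\ \dots,\ x^{(n)}g_n,\qquad x^{(1)}=x,\quad x^{(i+1)}=\sigma_i(x^{(i)}).$$
It starts at $x$ and ends at $\tau(\nu(x))\,t=t\,\nu(x)$. These paths partition $G$. Their $i$th arcs have the colors
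$$g_i^{-1}\,y^{-1}\sigma_i(y)\,g_{i+1}\qquad(y\in N),$$
which fill the coset $Ng_i^{-1}g_{i+1}$. So the paths use each color of $G\setminus N$ exactly once.

The paths $P_x$ with $x\in B$ cover the set $\bigcup_iB_ig_i$. This set is invariant under left multiplication by $t$, since
$$tB_ig_i=\tau(B_i)\,g_{i^*}=B_{i^*}g_{i^*}.$$
Put $P'_x=tP_x$ for $x\in B$, and $P'_x=P_x$ otherwise. The paths $P'_x$ still partition $G$ and still use each color of $G\setminus N$ once. For $x\notin B$ the path $P'_x$ runs from $x$ to $t\nu(x)$, and for $x\in B$ it runs from $tx$ to $\nu(x)$.

**Step 3: joining the paths.** Let $x\neq\nu(o)$ and put $y=\nu(x)$, so that $y\ne o$.

- If $x\in B$, then $y\in B$ and $\theta(y)\notin B$. Add the arc $(y,\theta(y))$.
- If $x\notin B$, then $y\notin B$ and $\theta(y)\in B$. Add the arc $(ty,t\theta(y))$.

In both cases the new arc goes from the end of $P'_x$ to the start of $P'_{\theta(\nu(x))}$, and it has color $y^{-1}\theta(y)$. Since $\theta$ is an orthomorphism fixing $o$, the new arcs use each color of $N\setminus\{e\}$ once.

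By item 3 of Lemma 3.2, the result is a single path that begins with $P'_o$ and finishes with $P'_{\nu(o)}$. It is a directed terrace from $o$ to $t\,o$, and $o^{-1}t\,o$ is an involution. ∎

## 4. Splicing cycles, and the proof of Theorem 2.4

Throughout this section $V$ is an elementary abelian normal subgroup of $G$, of odd order $q\ge5$. We call two arcs *parallel* if they have the same image in $G/V$ but have different tails, different heads and different colors.

**Lemma 4.1.** *Let $C=(y_1,\dots,y_\ell)$ be a directed cycle with colors $c_1,\dots,c_\ell$. Suppose that the cosets $Vy_i$ are distinct and that the cosets $Vc_i$ are distinct. For some, but not all, of the arcs of $C$, let one parallel arc be prescribed. Then there is a directed cycle $\widehat C$ that contains the prescribed arcs, has vertex set $\bigcup_i(Vy_i\setminus\{y_i\})$, and uses each color of $\bigcup_i(Vc_i\setminus\{c_i\})$ exactly once.*

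*Proof.* Identify $V$ with the additive group of the field $\mathbb F_q$; this need not be compatible with the action of $G$. For $v,v'\in V$, the arc $(vy_i,\,v'y_{i+1})$ has color $y_i^{-1}(v'-v)y_{i+1}$. It is parallel to $(y_i,y_{i+1})$ exactly when $v\ne0$ and $v'=\lambda v$ with $\lambda\neq0,1$.

Thus each prescribed arc determines a scalar $\lambda_i\ne0,1$. Give all but one of the remaining scalars the value $-1$. Since $\mathbb F_q$ has at least two primitive elements, the last scalar can be chosen different from $1$ and such that $\lambda_1\cdots\lambda_\ell$ is primitive.

The arcs $(vy_i,\,(\lambda_iv)y_{i+1})$ with $v\ne0$ have the required vertices and colors. They form a single cycle, because one trip around $C$ multiplies $v$ by a primitive element. ∎

*Proof of Theorem 2.4.* Let $H=V\langle t\rangle$, and let $P$ be an involutory directed terrace of $H$. We cover $G\setminus H$ by disjoint directed cycles that together use each color of $G\setminus H$ once. We then splice these cycles into $P$ without changing its ends or the colors in use.

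**The case $K\cong S_3$.** Let $g\in K$ have order $3$, so that $tgt=g^{-1}$. Choose an arc $(a,b)$ of $P$ whose color lies in $V$. Replacing $P$ by $tP$ if necessary, we may assume that $a,b\in V$. Consider the cycle
$$C=(g^2b,\ ga,\ tga,\ tg^2b).$$
Modulo $V$, its vertices are $g^2,g,tg,tg^2$ and its colors are $g^2,tg^2,g,tg$. Each list represents the four cosets of $V$ outside $H$. The cycle $tC$ has the same vertices and colors as $C$, and it contains the arc $(ga,g^2b)$.

We claim that $(g^2a,gb)$ is parallel to the arc $(g^2b,ga)$ of $C$. The tails and the heads differ because $a\neq b$. If the colors $a^{-1}g^{-1}b$ and $b^{-1}g^{-1}a$ were equal, then $g$ would invert $ba^{-1}\ne e$. This is impossible, since both elements have odd order.

Lemma 4.1 now gives a cycle $\widehat C$ containing $(g^2a,gb)$. The cycles $tC$ and $\widehat C$ partition $G\setminus H$ and use each color of $G\setminus H$ once. Replace the arcs
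$$(a,b),\qquad(ga,g^2b),\qquad(g^2a,gb)$$
of $P$, $tC$ and $\widehat C$ by
$$(a,g^2b),\qquad(ga,gb),\qquad(g^2a,b).$$
Both triples have the colors $a^{-1}b$, $a^{-1}gb$ and $a^{-1}g^2b$. The new path follows $P$ up to $a$, runs through $tC$ from $g^2b$ to $ga$, runs through $\widehat C$ from $gb$ to $g^2a$, and resumes $P$ at $b$. It is an involutory directed terrace of $G$.

**The case $K\cong Q_8$.** Write $K=\{\pm1,\pm\mathbf i,\pm\mathbf j,\pm\mathbf k\}$, so that $t=-1$. The cycles
$$C_1=(\mathbf i,\mathbf j,\mathbf k),\qquad C_2=(-\mathbf i,-\mathbf k,-\mathbf j)$$
have colors $-\mathbf k,-\mathbf i,-\mathbf j$ and $\mathbf j,\mathbf i,\mathbf k$ respectively. Hence, for any choices in Lemma 4.1, the four cycles $\widehat C_1$, $\widehat C_2$, $tC_1$, $tC_2$ partition $G\setminus H$ and use each color of $G\setminus H$ once.

The $q$ arcs of $P$ with color in $Vt$ cross between $V$ and $Vt$ in alternating directions. So at least $(q-1)/2\ge4$ of them go from $Vt$ to $V$. At most one has tail $t$ and at most one has color $t$. Therefore $P$ has two arcs $(a,b)$ satisfying
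$$a\in Vt\setminus\{t\},\qquad b\in V,\qquad a^{-1}b\neq t.$$
Assign one of them to $C_1$ and the other to $C_2$.

Let $C=(u,v,w)$ be either cycle, with its assigned arc $(a,b)$. In both cases $vw=u$. Put
$$g=tva^{-1}\in Vv,\qquad b'=atu.$$
Then $(ga,gb')=(tv,tw)$ is an arc of $tC$. The conditions on $(a,b)$ give
$$b'\in Vu\setminus\{u\},\qquad gb\in Vv\setminus\{v\}.$$
Choose $a'\in Vw$ so that $(a',b')$ is parallel to $(w,u)$ and $(ga',gb)$ is parallel to $(u,v)$. The heads are already suitable. The two conditions on tails and the two on colors exclude at most four values of $a'$, so such a choice exists. Take $\widehat C$ to contain these two arcs.

Now replace
$$(ga,gb'),\qquad(ga',gb),\qquad(a,b),\qquad(a',b')$$
by
$$(ga,gb),\qquad(ga',gb'),\qquad(a,b'),\qquad(a',b).$$
The two lists have the same four colors. Exchanging the heads of the first two arcs merges $tC$ and $\widehat C$ into one cycle. Exchanging the heads of the last two inserts that cycle into $P$. Doing this for both $C_1$ and $C_2$ produces an involutory directed terrace of $G$. ∎

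## 5. Proof of Theorem 2.5

The groups in Theorem 2.5 have no non-trivial normal subgroup of odd order. We therefore extend the lifting of terraces in [2, 3] to certain subgroups that are not normal.

Let $U$ be a proper subgroup of $G$. The *type* of a pair $(xU,yU)$ of left cosets is the double coset $Ux^{-1}yU$. Reversing the pair inverts its type. A *terrace modulo $U$* is an ordering $X_1,\dots,X_n$ of the left cosets of $U$ such that, for every double coset $D\neq U$, exactly $|D\cup D^{-1}|/|U|$ of the pairs $(X_i,X_{i+1})$ have type $D$ or $D^{-1}$. When $U$ is normal, this is just a terrace of $G/U$.

**Lemma 5.1.** *Let $U$ be a proper elementary abelian subgroup of odd order that intersects each of its other conjugates trivially. If $G$ has a terrace modulo $U$, then $G$ has a terrace.*

*Proof.* Orient the consecutive pairs $\{X_i,X_{i+1}\}$ so that each double coset $D\ne U$ is the type of exactly $|D|/|U|$ of them. This is automatic when $D=D^{-1}$. Otherwise we give half of the relevant pairs type $D$ and the other half type $D^{-1}$.

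Fix $D=UdU\neq U$. Each pair of type $D$ can be written as $(xU,yU)$ with $x^{-1}y=d$. We place a perfect matching between its two cosets as follows.

- Suppose that $d$ normalizes $U$. Then $D=Ud$ and there is one such pair. Join $xu$ to $y(d^{-1}u^{-1}d)$ for each $u\in U$. The colors $u^{-2}d$ cover $D$ once.
- Suppose that $d$ does not normalize $U$. Then each element of $D$ is uniquely of the form $udu'$, and there are $|U|$ such pairs. Index them by $c\in U$, and in the pair with index $c$ join $xu$ to $yuc$ for each $u\in U$. The colors $u^{-1}duc$ cover $D$ once.

Altogether each color of $G\setminus U$ has been used once. From now on we ignore orientations, which does not affect the class $\{c,c^{-1}\}$ of the color of an edge.

The matchings form $|U|$ disjoint paths from $X_1$ to $X_n$ that cover $G$. Fix $x_0\in X_1$ and $y_0\in X_n$, and let $P_u$ be the path starting at $x_0u$. It ends at $y_0\Phi(u)$, where $\Phi$ is an affine permutation of $U$, that is, an automorphism followed by a translation. Indeed, each matching is affine in the coordinates used to define it, and a change of coset representative is a translation.

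Apply Lemma 3.2 to $U$ as a single block, so that $\nu(u)=u^{-1}$. Add the two matchings
$$\{x_0u,\ x_0\nu(u)\}\quad(u\neq e),\qquad\qquad\{y_0\Phi(u),\ y_0\Phi(\theta(u))\}\quad(u\neq o).$$
Since $\Phi$ is affine, $\Phi\theta\Phi^{-1}$ is an orthomorphism. So is $\nu$, and both are their own inverses. Hence each of the two matchings has exactly one edge in every class $\{c,c^{-1}\}\subset U\setminus\{e\}$. Our graph now has the color counts of a terrace.

Every vertex has degree $2$, except for $x_0$ and $y_0\Phi(o)$, which have degree $1$. For each $u$, the paths $P_u$, $P_{\nu(u)}$ and $P_{\theta(\nu(u))}$ lie in the same component. By item 3 of Lemma 3.2 the graph is connected, so it is a Hamiltonian path. ∎

*Proof of Theorem 2.5.* Let $G$ be $\mathrm{PSL}(2,q)$ or $\mathrm{PGL}(2,q)$, and let $U$ be the image of the upper unitriangular matrices. It is elementary abelian of order $q$ and intersects its other conjugates trivially.

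The image of the diagonal matrices is a cyclic group $\langle h\rangle$ normalizing $U$. Its order $m$ is $(q-1)/2$ or $q-1$ respectively. Let $w$ be the image of $\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$, an involution that inverts $h$. By the Bruhat decomposition, the double cosets of $U$ are
$$Uh^c\ \text{ of size }q,\qquad D_c=Uwh^cU\ \text{ of size }q^2\qquad(c\in\mathbb Z_m).$$
Each $wh^c$ is an involution, so $D_c=D_c^{-1}$.

Let $f_0,\dots,f_q$ represent the left cosets of $U\langle h\rangle$. Arrange the left cosets of $U$ in $q+1$ columns by writing
$$[x,a]=f_xh^aU\qquad(0\le x\le q,\ a\in\mathbb Z_m).$$
The pair $([x,a],[x,b])$ has type $Uh^{b-a}$. For $x\neq y$, define $\kappa_{xy}=\kappa_{yx}\in\mathbb Z_m$ by $f_x^{-1}f_y\in D_{\kappa_{xy}}$. Since $h^{-a}D_ch^b=D_{c+a+b}$, the pair $([x,a],[y,b])$ has type $D_\ell$ with
$$\ell=\kappa_{xy}+a+b.$$
We call $\ell$ the *label* of the pair. A given vertex has exactly one neighbor with a given label in each other column.

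To obtain a terrace modulo $U$, we traverse column $0$ along a terrace of $\mathbb Z_m$. We then visit all the remaining vertices, changing column at every step, so that each label occurs exactly $q$ times.

**Step 1: column $0$.** Use the classical terrace $0,1,-1,2,-2,\dots$ of $\mathbb Z_m$, due to Walecki and Williams (see [19]). Its differences are $1,-2,3,\dots,\pm(m-1)$. Let $[0,b]$ be the last vertex.

**Step 2: columns $1,2,3$.** Put $\delta=1+\kappa_{12}-\kappa_{23}$. The $m$ paths
$$T_a:\qquad[1,a],\ \ [2,-\kappa_{12}-a],\ \ [3,a+\delta]$$
partition these three columns, and each has the labels $0$ and $1$.

Let $r=\lceil m/2\rceil$. For a parameter $s\in\mathbb Z_m$, list $\mathbb Z_m$ as
$$a_1,a_2,\dots,a_m\ =\ s,\ \ s+r,\ \ s+1,\ \ s+r+1,\ \ s+2,\ \dots$$
Then $a_i+a_{i+1}=2s+r+i-1$. Traverse $T_{a_1},\dots,T_{a_m}$ in this order. The edge from $T_{a_i}$ to $T_{a_{i+1}}$ has label
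$$\kappa_{13}+\delta+2s+r+i-1\qquad(1\le i\le m-1).$$
These labels cover all of $\mathbb Z_m$ except $\kappa_{13}+\delta+2s+r-1$. The edge from $[0,b]$ to $[1,a_1]$ has label $\kappa_{01}+b+s$, which is the missing label when
$$s=\kappa_{01}+b-\kappa_{13}-\delta-r+1.$$
With this choice, Step 2 uses every label once, and in addition it uses $0$ and $1$ a further $m$ times each.

**Step 3: the remaining columns.** For $x=4,6,\dots,q-1$ in turn, put $c=x-2$ and cover columns $x$ and $x+1$ as follows. Enter column $x$ by the edge with label $c$. Then move back and forth between the two columns, using the labels $c+1,c,c+1,\dots$ alternately. Two such moves take $[x,a]$ to $[x,a-1]$, so $2m-1$ moves visit both columns completely. Including the entering edge, each of the labels $c$ and $c+1$ is used $m$ times.

In total, every label has been used once, and each of the integers $0,1,\dots,q-2$ has contributed a further $m$ uses of its residue. Since $m$ divides $q-1$, every label occurs $1+(q-1)=q$ times. This is a terrace modulo $U$, and Lemma 5.1 gives a terrace of $G$.

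Finally, let $G=A_7$, and let $U$ be generated by a $7$-cycle. The subgroup $A_6\cong\mathrm{PSL}(2,9)$ is a set of left coset representatives for $U$, and we have just shown that it has a terrace $x_1,\dots,x_{360}$. For a double coset $D\ne U$, the set $A_6\cap(D\cup D^{-1})$ is closed under inversion, avoids $e$, and has $|D\cup D^{-1}|/7$ elements. Exactly that many quotients of the terrace lie in it. Hence $x_1U,\dots,x_{360}U$ is a terrace modulo $U$, and Lemma 5.1 applies again. ∎

This also completes the proof of Theorem 1.3.

## 6. Proof of Theorem 2.6

Besides the solvability of groups of odd order [9], we use the following standard facts; see [13].

- **(F1)** In a group of 2-rank one all involutions are conjugate. If the group has no non-trivial normal subgroup of odd order, then it is binary. This follows from Burnside's normal complement theorem in the cyclic case, and from the Brauer–Suzuki theorem [6] in the quaternion case.
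- **(F2)** If an involution acts on a group $W$ and fixes only $e$, then $W$ is abelian and the involution inverts it.
- **(F3)** The Fitting subgroup of a solvable group contains its own centralizer.
- **(F4)** A non-cyclic $3$-group has a normal subgroup $\mathbb Z_3\times\mathbb Z_3$.

We first dispose of the groups at which the induction starts.

**Lemma 6.1.** *Let $G=O\langle t\rangle$, where $O$ is a normal subgroup of odd order and $t$ is an involution. Then $G$ has an involutory directed terrace in each of the following cases:*

1. *$G$ is dihedral of order at least $10$;*
2. *$G$ is non-abelian of order $18$;*
3. *$|G|=54$, and $t$ inverts a normal subgroup $Z$ of order $3$.*

*Proof.* By Theorem 1.2, $G$ has a directed terrace $x_1,\dots,x_n$. The element $x_1^{-1}x_n$ is a product of all the elements of $G$. Since $|G'|$ is odd and $tG'$ is the only involution of $G/G'$, this product lies in $tG'$. It therefore suffices to find a normal subgroup $W\le O$, inverted by $t$, with $G/W$ abelian. For then $tG'\subseteq tW$ consists of involutions.

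If $O$ is abelian, take $W=[O,t]$. Otherwise we are in case 3, with $Z=Z(O)=O'$ and $O/Z\cong\mathbb Z_3\times\mathbb Z_3$. The action of $t$ on $O'$ is given by its determinant on $O/Z$, so its eigenvalues on $O/Z$ are $1$ and $-1$. Let $W/Z$ be the eigenspace for $-1$. Then $G/W$ is abelian, and $t$ inverts $W$ by (F2). ∎

*Proof of Theorem 2.6.* We use induction on $|G|$. Having 2-rank one passes to subgroups of even order and to quotients by normal subgroups of odd order.

If $G$ is binary, Theorem 1.3 gives the result. So assume that $G$ is not binary. By (F1) it has a minimal normal subgroup of odd order, and every such subgroup is elementary abelian. The induction hypothesis and Theorem 2.3 give the following reduction.

$(*)$ *We are done if $G$ has a non-trivial normal subgroup $N$ of odd order that is tame for every involution and for which $G/N$ is not $\mathbb Z_2$, $S_3$ or $Q_8$.*

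Indeed, an involutory directed terrace of $G/N$ can be translated to start at $N$. It then ends at $Nt$ for some involution $t$ of $G$.

**Case 1: some minimal normal subgroup $V$ of odd order either has order greater than $3$ or is centralized by the involutions.**

Then $V$ is tame for every involution. By $(*)$, three quotients remain.

- Suppose that $G/V\cong\mathbb Z_2$. Then $V$ has prime order. As $G$ is neither binary nor $S_3$, it is dihedral of order at least $10$, and Lemma 6.1 applies.
- Suppose that $G/V\cong S_3$. If $V$ is a $3$-group, then $|V|=3$, because the irreducible modules of $S_3$ over $\mathbb Z_3$ have dimension one. Lemma 6.1 then applies. Otherwise $|V|\geq5$ and $G=V\rtimes S_3$ by the Schur–Zassenhaus theorem. The subgroup $V\langle t\rangle$ has an involutory directed terrace by induction, so Theorem 2.4 applies.
- Suppose that $G/V\cong Q_8$, so that $G=V\rtimes Q_8$. As $G$ is not binary, the involution $t$ of $Q_8$ acts non-trivially on $V$. Since $t$ is a commutator, $V$ is not cyclic, and so $|V|\ge9$. Again induction and Theorem 2.4 apply.

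**Case 2: every minimal normal subgroup of odd order has order $3$ and is inverted by the involutions.**

Since all involutions are conjugate, this is the only other possibility. Let $Z$ be such a subgroup and put $O=C_G(Z)$. Then $O$ has index $2$ and contains no involution, so it has odd order. Let $F$ be the Fitting subgroup of $O$. It is a $3$-group, because each non-trivial Sylow subgroup of $F$ contains a minimal normal subgroup of $G$.

Suppose first that $F$ is cyclic. By (F3), $O/F$ embeds in $\operatorname{Aut}(F)$, whose order is twice a power of $3$. Thus $O$ is a $3$-group, and $O=F$. An involution acting non-trivially on a cyclic $3$-group inverts it. So $G$ is dihedral of order at least $18$, and Lemma 6.1 applies.

Now suppose that $F$ is not cyclic. The second center of $F$ has odd order and class at most $2$, so its elements of order dividing $3$ form a subgroup $E$. This subgroup is normal in $G$ and contains $Z$. A normal subgroup of order $9$ in $F$ lies in the second center, so (F4) gives $|E|\ge9$. Choose $N$ with $Z<N\le E$ such that $N/Z$ is a minimal normal subgroup of $G/Z$.

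We claim that $N$ is tame for every involution $t$. If $N$ is abelian, it is elementary abelian of order at least $9$, and the claim is clear. Otherwise $N'=Z$. Then $t$ does not centralize $N/Z$, for if it did it would fix all commutators of $N$. Let $W/Z$ be the eigenspace for $-1$ of $t$ on $N/Z$. The involution $t$ fixes only $e$ in $W$, so by (F2) the group $W$ is elementary abelian, of order at least $9$. Since $t$ centralizes $N/W$, the series $N\trianglerighteq W\trianglerighteq\{e\}$ proves the claim.

The order of $G/N$ is twice an odd number, so by $(*)$ we may assume that $G/N$ is $\mathbb Z_2$ or $S_3$. Then $O$ is a normal $3$-subgroup, so it centralizes the chief factor $N/Z$. That factor is therefore an irreducible module for $G/O\cong\mathbb Z_2$, and has order $3$. Hence $|G|$ is $18$ or $54$, and Lemma 6.1 finishes the proof. ∎

## 7. Conclusions

We have determined the sequenceable groups of 2-rank one and the binary groups that have a symmetric sequencing. These results do not settle Keedwell's conjecture for groups containing $\mathbb Z_2\times\mathbb Z_2$, although Corollary 2.7 reaches some of them. For example, $A_4$ is sequenceable, and each of its directed terraces is involutory because $x_1^{-1}x_n$ lies in $A_4'\setminus\{e\}$. So every group with a normal subgroup of odd order and quotient $A_4$ is sequenceable.

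Two difficulties stand in the way of going further with these methods.

- **Groups with no involutory directed terrace.** If $G'$ has odd order and the Sylow 2-subgroups are not cyclic, then $x_1^{-1}x_n$ always has odd order. A lifting theorem for these groups would need a different invariant.
- **Normal 2-subgroups.** Our gadget needs orthomorphisms of the factors of $N$, and $\mathbb Z_2$ has none. The parity argument in Lemma 3.2 also depends on $|N|$ being odd.

Lemma 5.1 requires no normal subgroup, so it may give terraces for other families of simple groups.
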